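# Optimal estimation of the Hoeffding decomposition with dependent inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Hoeffding decomposition splits a function of $d$ dependent inputs into main effects and interactions. Its existence has been studied extensively, but how accurately it can be estimated has remained open. We determine the minimax rate, up to constants, for every summand of order $1$ to $d-1$ and for its variance. The input density is unknown, Hölder continuous, and bounded above and below. The model has no assumed structure, and is either observed with noise or available as a black box. All smoothness levels are covered. Beyond an explicit critical dimension, even a main effect of a fully known model suffers from a curse of dimensionality. We also find the exact threshold for root-$n$ estimation of the structural sensitivity indices, and an exact pick-freeze formula when the input law is known. The mechanism is illustrated on Bernoulli inputs.

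## 1. Introduction

Let $X=(X_1,\dots,X_d)$ be random inputs, $d\ge2$, and let $D=\{1,\dots,d\}$. When the inputs are independent, Hoeffding [2] writes every square-integrable output as an orthogonal sum
$$G(X)=\sum_{A\subseteq D}G_A(X_A).$$
For many dependent inputs, the expansion remains valid and unique if each $G_A$ is only required to be orthogonal to the functions of $X_B$, for $B$ strictly contained in $A$ [3, 5, 6]. Il Idrissi, Bousquet, Gamboa, Iooss and Loubes [1] prove this under an angle condition, identify the summands as oblique projections, and derive sensitivity indices from them. They name estimation as the first obstacle to the use of these indices.

Several estimators have been proposed. The spline methods of Stone [3] and Huang [4] guarantee for each summand the rate of the whole fitted model. Chastaing, Gamboa and Prieur [7] orthogonalize a basis empirically, and Bénard [8] obtains a consistent algorithm for tree ensembles. Ferrere, Bousquet, Gamboa and Loubes [9] construct a Riesz basis and a series estimator, and leave convergence and minimax rates open. Optimal rates are available under additive structure [10, 11]. Root-$n$ inference has been developed for classical Sobol' indices [14] and for SHAP importances [12]. To our knowledge, no optimal rate is known for the summands or indices of an unrestricted model with dependent inputs.

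We obtain these rates. Suppose that $G$ has smoothness $s$ and that the unknown input density has smoothness $\beta$. Put
$$t=\min(s,\beta),\qquad \gamma=\frac{t+\beta}{2},\qquad a=|A|\in\{1,\dots,d-1\}.$$
From $n$ observations, the minimax errors are of order
$$n^{-\frac{t}{2t+a}}+n^{-\frac{4\gamma}{4\gamma+d-1+a}}\quad\text{for }G_A,$$
$$n^{-\frac12}+n^{-\frac{4t}{4t+a}}+n^{-\frac{4\gamma}{4\gamma+d-1}}\quad\text{for }\operatorname{Var}(G_A).$$
The same formulas hold with $t=\beta$ when $G$ is any bounded black box that can be evaluated at will. In each formula, the last term is a cost of not knowing the dependence. When $s\le\beta$, the lower bound for main effects also applies to partial dependence and accumulated local effects.

The estimators correct a pilot by higher-order terms truncated scale by scale. This idea comes from the theory of nonlinear functionals [15–17] and of higher-order influence functions [18]. The lower bounds perturb two functions with common random signs, as in [19, 20]. Three ingredients are specific to the present problem: a bounded-kernel representation of the oblique projections, an exact formula for their change under a change of input law, and least favorable models whose summands can be computed.

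Section 2 sets the notation. Section 3 treats the summands, and Section 4 draws some consequences. Section 5 treats the indices. Section 6 gives an explicit example, and Section 7 lists what remains open.

## 2. Framework and preliminaries

The symbol $\subset$ denotes strict inclusion. Let $\lambda$ be Lebesgue measure on $[0,1]^d$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\lambda)$. Fix $K\ge2$. Positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d$, $K$ and the smoothness indices.

### 2.1. Subspaces and projections

For $B\subseteq D$, let $L_B\subseteq L^2(\lambda)$ consist of the functions of $x_B$, and let $H_B=\sum_{S\subset B}L_S$, with $H_\emptyset=\{0\}$. Define
$$I_Bf=\int f\,dx_{D\setminus B},\qquad e_B=\sum_{S\subseteq B}(-1)^{|B|-|S|}I_S,\qquad \Pi_B=I_B-e_B .$$
These are the $\lambda$-orthogonal projectors onto $L_B$, onto the classical Hoeffding space $V_B^1$, and onto $H_B$.

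A *weight* is a measurable function $p$ with $K^{-1}\le p\le K$. If $\Pi$ is a $\lambda$-orthogonal projector, let $\Pi^p$ be the projector with the same range that is orthogonal in $L^2(p\lambda)$. We identify functions with multiplication operators. The normal equations give
$$\Pi^p=\sum_{k\ge0}(\Pi w)^k\,\Pi\,\frac pK,\qquad 0\le w:=1-\frac pK\le\varrho:=1-K^{-2}.\tag{1}$$

Put $\Theta_B=\Pi_B^p$ and $P_B=I_B^p-\Theta_B$. The range $V_B$ of $P_B$ is the $p$-orthogonal complement of $H_B$ in $L_B$. It depends only on the marginal $I_Bp$.

The operator $N=\sum_B\Theta_Be_B$ sends $V_B^1$ into $H_B$, so $N^{d+1}=0$. Moreover, $I-N$ maps $V_B^1$ bijectively onto $V_B$, since both spaces complement $H_B$ in $L_B$. This recovers the known decomposition $L_A=\bigoplus_{B\subseteq A}V_B$. The oblique projectors of [1] are therefore
$$Q_A=(I-N)\,e_A\sum_{k=0}^dN^k,\qquad G_A=Q_AG.\tag{2}$$
We add a superscript $q$ when the weight is $q$ instead of $p$.

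### 2.2. Sensitivity indices

For $A\neq\emptyset$, the structural, correlative and dependence indices of [1] are
$$S_A^U=\int G_A^2\,p,\qquad S_A^C=\sum_{B\not\subseteq A,\ A\not\subseteq B}\int G_AG_B\,p,\qquad S_A^D=\int(G_A-P_AG)^2\,p .$$

### 2.3. Two standard tools

Let $\mathsf K_l$ be the orthogonal projector onto piecewise polynomials of a fixed, sufficiently large degree on the dyadic cubes of side $2^{-l}$. Put $\Delta_0=\mathsf K_0$ and $\Delta_l=\mathsf K_l-\mathsf K_{l-1}$. For each Hölder exponent $\tau$ used below,
$$|\Delta_l(x,y)|\lesssim\prod_{i\in D}2^l\,\mathbf 1\{|x_i-y_i|\le2^{1-l}\},\qquad \|\Delta_lf\|_\infty\lesssim\min\big(\|f\|_\infty,\,2^{-l\tau}\|f\|_{C^\tau}\big).\tag{3}$$

We also use Assouad's lemma [21, Chapter 2]. Consider laws indexed by sign vectors, with squared Hellinger distance $H^2\le1$ whenever the vectors differ in one entry. Then, for uniformly random signs, every estimator gets an expected fraction at least $c$ of them wrong. The laws may be mixtures, and there may be a single sign.

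## 3. Estimating the generalized Hoeffding decomposition

### 3.1. Assumptions and main result

**Assumption 1 (Inputs).** The density $p$ of $X$ is an unknown weight with $\|p\|_{C^\beta}\le K$, where $\beta>0$.

The two-sided bound on $p$ is the one used in [3, 8, 9]. It does not require the dependence to be weak.

**Assumption 2 (Observations).** We observe $n$ independent copies of $(X,Y)$, with $|Y|\le1$ and $\mathbb E[Y\mid X]=G(X)$, in one of two settings.

* *Given data* ($0<s<\infty$): $G$ is unknown and $\|G\|_{C^s}\le K$.
* *Black box* (written $s=\infty$): $G$ is a known measurable function and $Y=G(X)$.

The *minimax risk* is the infimum over estimators of the worst root mean squared error. Summands are compared in the norm $\|\cdot\|$. In the black-box setting the estimator may depend on $G$, and we then take the worst $G$. The numbers $t,\gamma,a$ are those of the introduction.

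**Theorem 1 (Summands).** *Let $\emptyset\ne A\subset D$. Under Assumptions 1 and 2, the minimax risk for $G_A$ is of exact order*
$$n^{-\frac{t}{2t+a}}+n^{-\frac{4\gamma}{4\gamma+d-1+a}} .$$
*If $s\ge\beta$, the lower bound holds for a single known $C^\infty$ model.*

The proof rests on four lemmas.

### 3.2. Structure of the oblique projections

An operator $T$ has *type* $S\subseteq D$ if
$$Tf(x)=\int\kappa(x,y_S)\,f(y_S,x_{D\setminus S})\,dy_S$$
for a bounded kernel $\kappa$. Its *size* is $\|\kappa\|_\infty$. Type $\emptyset$ means multiplication. By Fubini's theorem, a product of operators of types $S$ and $S'$ has type $S\cup S'$, and sizes are submultiplicative.

**Lemma 1 (Bounded kernels).** *For every weight $p$ and every $A\subseteq D$, each operator $T\in\{I_A^p,\Theta_A,P_A,Q_A\}$ is a sum of operators of types $S\supseteq D\setminus A$, one for each $S$, with sizes at most $C(d,K)$. In particular,*
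$$|Tf|\le C\sum_{B\subseteq A}I_B|f| .\tag{4}$$

*Proof.* Let $M_i$ denote integration in $x_i$, and let $M_S=\prod_{i\in S}M_i$. Each $\Pi\in\{I_B,\Pi_B\}$ has the form $\sum_Sc_SM_S$, where the polynomial $\sum_Sc_S\prod_{i\in S}m_i$ takes values in $\{0,1\}$ on $\{0,1\}^d$. Setting $m_i=0$ for $i\notin S$ shows that $\sum_{U\subseteq S}c_UM_U$ is an orthogonal projector on $L^2(dx_S)$.

Put $R_S=c_SM_Sw$, which has type $S$, and $Z_S=\sum_{U\subseteq S}R_U$. For fixed $x_{D\setminus S}$, the operator $Z_S$ has norm at most $\varrho$ on $L^2(dx_S)$.

Let $W_S(k)$ be the sum of the words $R_{S_1}\cdots R_{S_k}$ with $S_1\cup\dots\cup S_k=S$. It has type $S$, and $(\Pi w)^k=\sum_SW_S(k)$. We show by induction on $|S|$ that its size is at most $C(k+1)^C\varrho^k$. This is clear for $S=\emptyset$.

For $S\ne\emptyset$ and $j\ge1$, define
$$F(j)=\sum_{U\subset S,\ U\cup U'=S}W_U(j-1)R_{U'},\qquad F'(j)=\sum_{U\subset S,\ U\cup U'=S}R_{U'}W_U(j-1).$$
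Both have type $S$ and, by induction, size at most $C(j+1)^C\varrho^j$.

Cut a word of $W_S(k)$ after its shortest prefix with union $S$. What remains either has a smaller union or has a shortest suffix with union $S$. Hence
$$W_S(k)=\sum_{j\le k}F(j)\sum_{U\subset S}W_U(k-j)+\sum_{j+l\le k}F(j)\,Z_S^{\,k-j-l}\,F'(l).$$
The induction hypothesis controls the first sum. In the second, fix $x_{D\setminus S}$. The kernel of a term is the $L^2(dx_S)$ inner product of a row of $F(j)$ with the image under $Z_S^{k-j-l}$ of a column of $F'(l)$. By Cauchy–Schwarz, it is at most $C(k+1)^C\varrho^k$ in absolute value. This completes the induction.

Thus the kernels in (1) converge uniformly, type by type. Formula (2) extends the representation to $Q_A$. Finally, each listed operator satisfies $T=I_AT$, so all types may be taken to contain $D\setminus A$. ∎

**Lemma 2 (Change of input law).** *Let $p,q$ be weights, $h=p-q$ and $r=pG$. For $A\subset D$, the summands of $G$ under $p$ satisfy*
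$$G_A=Q_A^q(r/q)+\sum_{B\subset D}T_{AB}(hG_B),\qquad T_{AB}f=\big(Q_A^q\Theta_B^q-Q_A^q-\mathbf 1_{A=B}\Theta_A^q\big)(f/q).\tag{5}$$
*Each $T_{AB}$ satisfies (4). Moreover, for $\Pi\in\{I_A,\Pi_A\}$,*
$$\Pi^pG=\Pi^q(r/q)-\Pi^q\big(h\,\Pi^pG/q\big).\tag{6}$$

*Proof.* Since $G_B$ is $p$-orthogonal to $H_B$, we have $\Theta_B^q(pG_B/q)=0$. Therefore
$$G_B+\Theta_B^q(hG_B/q)=G_B-\Theta_B^qG_B\in V_B^q .$$
Applying $Q_A^q$ gives
$$Q_A^qG_B=\mathbf 1_{A=B}\big(G_A+\Theta_A^q(hG_A/q)\big)-Q_A^q\Theta_B^q(hG_B/q).$$
Also $pG_D/q\in V_D^q$, so
$$Q_A^q(r/q)=\sum_{B\subset D}Q_A^q(G_B+hG_B/q).$$
The last two displays give (5). The bound on $T_{AB}$ follows from Lemma 1. Identity (6) restates $\Pi^q\big(p(G-\Pi^pG)/q\big)=0$. ∎

The set $B=D$ is absent from (5). This is why the rates involve $d-1$ instead of $d$.

### 3.3. Estimating chains

Let $q,\tilde r$ be known bounded functions, and put $h=p-q$ and $g=r-\tilde r$. Iterating (5) produces expressions of the following form.

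A *chain* of length $k$ is a $k$-linear map $\Lambda$ on bounded functions such that
$$|\Lambda(f_1,\dots,f_k)|\le C\sum_{(B_1,\dots,B_k)}I_{B_1}\Big(|f_1|\,I_{B_2}\big(|f_2|\cdots I_{B_k}|f_k|\big)\Big),\tag{7}$$
where the sum runs over some family of sequences of proper subsets of $D$. Each slot $j$ carries a label $u_j\in\{h,g\}$, and the *value* of the chain is $\Lambda(u_1,\dots,u_k)$. We need two kinds.

* A *summand chain* has $B_1\subseteq A$ in every sequence, and at most one $g$-slot.
* An *index chain* is scalar-valued, has $B_1=\emptyset$, and has at most two $g$-slots. If there are two, they are slots $1$ and $k$, and every sequence has $B_j\subseteq A$ for some $j\ge2$.

Define
$$\alpha_1=\min\Big(\frac t{2t+a},\frac{4\gamma}{4\gamma+d-1+a}\Big),\qquad \alpha_2=\min\Big(\frac{4t}{4t+a},\frac{4\gamma}{4\gamma+d-1}\Big).$$

**Lemma 3.** *Put $s_j=\beta$ for an $h$-slot and $s_j=t$ for a $g$-slot. Suppose that $\|u_j\|_{C^{s_j}}\le C$ and $\|u_j\|_\infty\le n^{-c}$ for all $j$. From $n$ observations, the value of a chain of fixed length can be estimated with root mean squared error*

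1. *$O(n^{-\alpha_1})$ for a summand chain;*
2. *$O(n^{-\alpha_2})+o(n^{-1/2})$ for an index chain of length at least two.*

*Proof.* Let $\alpha=\alpha_1$ or $\alpha_2$ according to the kind of chain. For a nonempty set $U$ of slots, put $s(U)=\sum_{j\in U}s_j$ and
$$\mu(U)=\begin{cases}a+(d-1)(|U|-1)&\text{for a summand chain,}\\ (d-1)(|U|-1)&\text{for an index chain, if $U$ has at most one $g$-slot,}\\ a+(d-1)(|U|-2)&\text{for an index chain, if $U$ has two $g$-slots.}\end{cases}$$
Set $s(\emptyset)=\mu(\emptyset)=0$. For levels $l\in\mathbb N^k$, let $U_\nu=\{j\in U:l_j\ge\nu\}$ and
$$b_U=\prod_{\nu\ge1}2^{-s(U_\nu)}=\prod_{j\in U}2^{-s_jl_j},\qquad v_U=n^{-|U|/2}\prod_{\nu\ge1}2^{\mu(U_\nu)/2}.$$
These will bound a bias and a standard deviation. By (3), $\|\Delta_{l_j}u_j\|_\infty\lesssim\eta_j:=\min(2^{-s_jl_j},n^{-c})$.

**Construction.** Split the sample into $k$ blocks of comparable size. On block $j$, estimate $\Delta_lu_j$ without bias by the empirical mean $\hat u_{j,l}$ of
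$$\Delta_l(\cdot,X)-\Delta_lq\quad\text{or}\quad Y\Delta_l(\cdot,X)-\Delta_l\tilde r,$$
according to whether the label is $h$ or $g$. Keep $l$ if $v_U\le b_U$ for every nonempty $U$. Only finitely many $l$ are kept. The estimator is
$$\hat\Lambda=\sum_{l\text{ kept}}\Lambda(\hat u_{1,l_1},\dots,\hat u_{k,l_k}).$$

**Variance.** Fix $l$ and $U\ne\emptyset$. Let $\Lambda_U$ be $\Lambda$ evaluated at $\hat u_{j,l_j}-\Delta_{l_j}u_j$ for $j\in U$, and at $\Delta_{l_j}u_j$ for $j\notin U$. We claim that
$$\big(\mathbb E\|\Lambda_U\|^2\big)^{1/2}\lesssim v_U\prod_{j\notin U}\eta_j.\tag{8}$$
The blocks are independent, centering reduces second moments, and $Y$ and $p$ are bounded. So $\mathbb E\|\Lambda_U\|^2$ is at most a constant times
$$n^{-|U|}\prod_{j\notin U}\eta_j^2\ \sum\iint\kappa(x,y)^2\,dx\,dy .$$
Here $y=(y^j)_{j\in U}$, and $\kappa$ runs over the terms of (7), with $f_j$ replaced by the majorant of $\Delta_{l_j}(\cdot,y^j)$ in (3) for $j\in U$, and by $1$ otherwise. Since $\int\kappa\,dy\lesssim1$, it suffices to prove $\sup\kappa\lesssim\prod_\nu2^{\mu(U_\nu)}$.

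The function $\kappa$ factorizes over the coordinates $i\in D$. Regard the output point $x$ as slot $0$. Slots $j-1$ and $j$ use the same $i$-th variable exactly when $i\in B_j$. This divides $\{0,\dots,k\}$ into runs of slots sharing that variable.

The run containing $0$ contributes at most $\prod2^{l_j}$, the product being over its elements in $U$. In any other run the common variable is integrated, which removes the largest factor $2^{l_j}$, up to a constant. Hence
$$\log_2\sup\kappa\le C+\sum_{\nu\ge1}\#\{(i,j):j\in U_\nu\text{ shares coordinate $i$ with its predecessor in }U_\nu\cup\{0\}\}.$$
Two slots share at most $d-1$ coordinates. A slot shares at most $a$ coordinates with slot $0$ in a summand chain, and none in an index chain. If $U_\nu$ has two $g$-slots, some consecutive pair in it is separated by a set $B_j\subseteq A$, and shares at most $a$ coordinates. The count is therefore at most $\mu(U_\nu)$, which proves (8).

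**Total error.** The value of the chain is the absolutely convergent sum $\sum_l\Lambda(\Delta_{l_1}u_1,\dots,\Delta_{l_k}u_k)$. A kept $l$ has error $\sum_{U\neq\emptyset}\Lambda_U$. A discarded $l$ has $b_U<v_U$ for some $U$, and its term is $O(b_U\prod_{j\notin U}\eta_j)$. Since $\sum_{l_j}\eta_j\lesssim n^{-c}\log n$, the root mean squared error is at most a constant times
$$\sum_{U\ne\emptyset}(n^{-c}\log n)^{k-|U|}\,\Sigma_U,\qquad \Sigma_U=\sum_{(l_j)_{j\in U}}\min(b_U,v_U).$$
For a singleton in an index chain, $\Sigma_U\lesssim n^{-1/2}\log n$. Its contribution is $o(n^{-1/2})$ because $k\ge2$. We show that $\Sigma_U\lesssim n^{-\alpha}$ in all other cases.

**Summation.** Let $R=2/\alpha-2$ and $|U|=j\ge2$. If $U$ has at most one $g$-slot, the definition of $\alpha$ gives $\mu(U)\le2\gamma R(j-1)$, while $s(U)\ge j\gamma$. If it has two, then $s(U)\ge jt$ and
$$\mu(U)\le R\big(2t+(j-2)(t+\beta)\big)=R\big(s(U)+(j-2)t\big).$$
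In both cases $\mu(U)/s(U)\le2R(j-1)/j$. Consequently
$$\Gamma(U):=\alpha\Big(2+\frac{\mu(U)}{s(U)}\Big)\le\frac{4(j-1)}j .$$
For singletons, $\Gamma\le1$ in a summand chain and $\Gamma=2\alpha<2$ in an index chain.

Take $\theta=2\alpha/|U|\in(0,1)$. Then
$$\min(b_U,v_U)=n^{-\alpha}\prod_{\nu:\,U_\nu\ne\emptyset}2^{-s(U_\nu)\left(1-\Gamma(U_\nu)/|U|\right)}\cdot\min\Big\{\Big(\frac{b_U}{v_U}\Big)^{\theta},\Big(\frac{v_U}{b_U}\Big)^{1-\theta}\Big\}.$$

* If $|U|\ge3$, every $\Gamma(U_\nu)$ is strictly less than $|U|$. The product is at most $2^{-c\max_{j\in U}l_j}$, which is summable.
* If $U=\{i,j\}$, the product is at most $2^{-c|l_i-l_j|}$. For fixed $l_i-l_j$, the ratio $v_U/b_U$ grows geometrically with $\min(l_i,l_j)$, so the last factor has a uniformly bounded sum.
* If $U$ is a singleton in a summand chain, the product is at most $1$, and the last factor again has a bounded sum.

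In each case $\Sigma_U\lesssim n^{-\alpha}$. ∎

### 3.4. Comparing mixtures

Write $x=(x_1,z)$. In all lower bounds we take $Y\in\{\pm1\}$, so $(X,Y)$ has density $p(x)(1+yG(x))$ relative to the uniform law. When $G$ is known, such labels add no information, and bounds proved with a fixed $G$ also apply to the black-box setting.

**Lemma 4.** *Let $\pi=1+yG_0(x)$ with $|G_0|\le1/2$. Let $\pi(1+\varepsilon)$ and $\pi(1+\varepsilon')$ be random densities under which $z$ is uniform. Suppose that they are built from independent signs attached to points of $[0,1]^{d-1}$, and that their values at $(x,y)$ involve only signs within sup-distance $1/m$ of $z$. Suppose also that, pointwise,*
$$\mathbb E\varepsilon=\mathbb E\varepsilon'=0,\qquad|\varepsilon|,|\varepsilon'|\le\eta\le\tfrac12,\qquad|\varepsilon-\varepsilon'|\le\eta'\,\mathbf 1_J(x).$$
*If $n\le cm^{d-1}$, the two mixtures of $n$-sample laws satisfy*
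$$H^2\lesssim n^2m^{1-d}\,(\eta\eta')^2\,\lambda(J).$$

*Proof.* Condition on $z^1,\dots,z^n$, which are uniform and independent of the signs under both mixtures. Join two observations when their $z$-values are within $2/m$. Distinct connected components use distinct signs, so they are conditionally independent.

On a component with $N$ points, the densities relative to $\prod\pi$ are $\mathbb E\prod_l(1+\varepsilon_l)$ and $\mathbb E\prod_l(1+\varepsilon_l')$. Both are at least $2^{-N}$. By telescoping and centering, their difference is
$$\sum_l\mathbb E\Big[(\varepsilon_l-\varepsilon'_l)\Big(\prod_{k<l}(1+\varepsilon_k)\prod_{k>l}(1+\varepsilon'_k)-1\Big)\Big].$$
It vanishes if $N=1$, and its absolute value is at most $C^N\eta\eta'\sum_l\mathbf 1_J(x^l)$.

Squared Hellinger distance is subadditive over products. Thus
$$H^2\le n(\eta\eta')^2\,\mathbb E\big[\mathbf 1_J(X^1)\,C^{N_1}\mathbf 1\{N_1\ge2\}\big],$$
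where the inputs are uniform and $N_1$ is the size of the component of observation $1$. Cayley's count of labelled trees gives
$$\mathbb P(N_1\ge k+1\mid X^1)\le\binom{n-1}{k}(k+1)^{k-1}(4/m)^{(d-1)k}\le(Cnm^{1-d})^k .$$
Summing over $k\ge1$ proves the claim. ∎

### 3.5. Proof of the main result

**Upper bound.** On the first half of the sample, estimate $p$ and $r=pG$ by histograms with about $n^{1/4}$ cells. Replace these by nearly closest points, in sup norm, of the classes containing $p$ and $r$. This gives a weight $q$ with $\|q\|_{C^\beta}\le K$ and a function $\tilde r$ with $\|\tilde r\|_{C^t}\le C$. In the black-box setting, take $\tilde r=qG$ instead. By Hoeffding's inequality, for large $n$,
$$\|h\|_\infty+\|g\|_\infty\le n^{-c}$$
outside an event of probability $O(n^{-2})$. Condition on a pilot satisfying this bound.

Substitute (5) into itself a fixed number $k>1/c$ of times, and write $r=\tilde r+g$. All summands are bounded by Lemma 1, so the remainder is $O(n^{-1})$ in sup norm. One of the other terms is known, and by (4) the rest are summand chains. In the black-box setting, $g=hG$. We absorb the bounded factor $G$ into the chain, so that every slot is an $h$-slot.

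Apply Lemma 3 to each chain on the second half of the sample and add the results. Truncate the sum at the known bound for $|G_A|$. The exceptional event then contributes $O(n^{-1})$, and the risk is $O(n^{-\alpha_1})$.

**Notation for the lower bounds.** Assume $1\in A$. Let $m$ be a large multiple of $4$ and $c_0$ a small constant. Fix a nonzero smooth function $b$ supported in $(0,1)$ with integral zero. For a cube $J=(j+[0,1]^A)/m$ of the grid on $[0,1]^A$, put
$$f_J=\prod_{i\in A}b(mx_i-j_i)\in V_A^1,\qquad f_\tau=\sum_J\tau_Jf_J,\quad\tau_J=\pm1 .$$
The sum runs over the cubes in a fixed box, specified below. The $f_J$ are orthogonal, and $\|f_J\|^2\asymp m^{-a}$. So Assouad's lemma gives risk $\gtrsim\delta$ if neighboring laws have $H^2\le1$ and $\langle G_A,f_J\rangle$ has absolute value $\gtrsim\delta m^{-a}$, with a sign that determines $\tau_J$.

Fix also a smooth $\chi$ on $[0,1]$ with integral zero, equal to $1$ on $[0,1/4]$ and to $0$ on $[3/4,1]$. Let
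$$G^*=c_0\prod_{i\in D}\chi(x_i)\in V_D^1 .$$
Suppose that $p=1+h$ with $\|h\|_\infty\lesssim m^{-\beta}$. Identity (5) with $q=1$ first gives $G_B^*=O(m^{-\beta})$ for $B\subset D$. A second application gives, in sup norm,
$$G_B^*=e_B(hG^*)+O(m^{-2\beta}),\qquad B\subset D.\tag{9}$$

**First term of the rate.** If $s\le\beta$, take $p=1$ and $G=c_0m^{-s}f_\tau$, so that $G_A=G$. If $s\ge\beta$, take $G=G^*$ and
$$h=c_0m^{-\beta}f_\tau\prod_{i\notin A}\chi(x_i).$$
Use the box $[0,1/4]^A$ in both cases. In the second, (9) gives $G_A=c\,m^{-\beta}f_\tau+O(m^{-2\beta})$. Neighboring laws satisfy $H^2\lesssim nm^{-2t-a}$. Choosing $m\asymp n^{1/(2t+a)}$ with a large constant gives the first term.

**Two families for the second term.** Let
$$\mathcal B=\{x_A:\ x_1\ge3/4,\ x_i\le1/4\text{ for }i\in A\setminus\{1\}\}.$$
Take $\varphi,f\in V_A^1$ supported in $\mathcal B$. The function $\varphi$ is fixed, smooth and small, and the derivatives of $f$ of order $k\ge0$ are $O(m^k)$. Both families below use a random field $\zeta(z)$ that integrates to zero in each coordinate. In both, $z$ and $X_A$ are each uniform, so $V_A=V_A^1$. Assumptions 1 and 2 hold when $c_0$ is small.

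*Family I, for $s\le\beta$.* Let $\psi\ge0$ be smooth, even and supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\psi(u-j)^2=1$. Set
$$\vartheta(u)=2\pi\frac{\int_0^u\psi}{\int_0^1\psi},\qquad \psi_0=\psi\cos\vartheta,\qquad\psi_1=\psi\sin\vartheta .$$
Both $\psi_0$ and $\psi_1$ integrate to zero over $[0,1]$ and over $[-1,0]$. With independent uniform signs $\sigma_{j,k}$, define
$$\zeta(z)=\sum_{j\in\{0,\dots,m\}^{d-1}}\ \sum_{k\in\{0,1\}^{d-1}}\sigma_{j,k}\prod_{i=2}^d\psi_{k_i}(mx_i-j_i).$$
Then $\zeta$ is bounded, $\mathbb E\zeta=0$, and $\mathbb E\zeta^2=1$ at every point. Take
$$p=1+h,\qquad h=c_0m^{-\beta}f\zeta,\qquad G=\varphi+c_0m^{-s}\zeta-c_0^2m^{-2\gamma}f .$$
Since $\zeta$ does not depend on $x_1$, we have $Q_A\zeta=0$. Hence
$$G_A=\varphi-c_0^2m^{-2\gamma}f.\tag{10}$$
With $\pi=1+y\varphi$, the density of $(X,Y)$ is $\pi(1+\varepsilon)$, where
$$\pi\varepsilon=\pi h+y(1+h)(G-\varphi).$$
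Its expectation vanishes because $\mathbb E\zeta^2=1$ and $2\gamma=s+\beta$.

*Family II, for $s\ge\beta$.* Let $\zeta=\sum_j\sigma_j\prod_{i\ge2}b(mx_i-j_i)$, summed over the grid cubes in $[0,1/4]^{d-1}$. Now $\zeta^2$ is deterministic. Take
$$p=1+h,\qquad h=c_0m^{-\beta}\big(f+\chi(x_1)\big)\zeta,\qquad G=\varphi+G^* .$$
The supports give $hG^*=c_0^2m^{-\beta}\chi(x_1)^2\zeta$. For $B\subset D$, the projection $e_B(hG^*)$ therefore vanishes unless $B=D\setminus\{1\}$, in which case it equals $c_0^2\|\chi\|^2m^{-\beta}\zeta$. For this $B$ and $q=1$, we have $T_{AB}=-e_A$. Inserting (9) in (5), and using $\gamma=\beta$, yields
$$G_A=\varphi-c_0^3\|\chi\|^2m^{-2\gamma}\,e_A\big[(f+\chi(x_1))\zeta^2\big]+O(m^{-3\gamma})\tag{11}$$
in sup norm. Here we take $\pi=1+yG$ and $\varepsilon=h$.

In both families, Lemma 4 applies with $\eta\lesssim m^{-t}$ and $\eta'\lesssim m^{-\beta}$. Thus the mixtures indexed by $f$ and $f'$ satisfy
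$$H^2\lesssim n^2m^{-(d-1)-4\gamma}\,\lambda(f\ne f')\qquad\text{if }n\le cm^{d-1}.\tag{12}$$

**Second term of the rate.** If $d-1\le4\gamma+a$, the second exponent is at least $2\gamma/(4\gamma+a)\ge t/(2t+a)$, and nothing remains to prove.

Otherwise take $\varphi=0$, $f=f_\tau$ on the box $\mathcal B$, and $m\asymp n^{2/(4\gamma+d-1+a)}$ with a large constant. Then $n=o(m^{d-1})$, and (12) gives $H^2\le1$ for neighbors. In Family II, $f_J\chi(x_1)=0$ and $\int f_J^2\zeta^2\asymp m^{-a}$. So (10) and (11) both give
$$-\tau_J\langle G_A,f_J\rangle\gtrsim m^{-2\gamma-a}$$
for every realization of the signs $\sigma$. Assouad's lemma bounds the risk below by $cm^{-2\gamma}$, which is the second term. ∎

## 4. Some observations

### 4.1. A critical dimension

By Theorem 1, a main effect can be estimated at the one-dimensional rate $n^{-t/(2t+1)}$ if and only if
$$d\le4\gamma(1+1/t).$$
For a black box, this reads $d\le4\beta+4$. With $\beta=2$, the one-dimensional rate is attainable up to twelve inputs and is lost from thirteen onward.

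### 4.2. The role of dependence

If $p$ is known, apply $Q_A$ to the empirical mean of $Y\,\mathsf K_l(\cdot,X)/p(X)$. By (4) and the proof of (8), the bias is $O(2^{-ls})$ and the variance is $O(2^{la}/n)$. This gives the rate $n^{-s/(2s+a)}$ in every dimension, with no smoothness of $p$. The curse of dimensionality is thus caused by not knowing the input law.

It does not require strong dependence. In all our lower bounds, $p=1+h$ with $\|h\|_\infty\to0$. Let $f\in L_B$ and $f'\in L_{B'}$ be $p$-orthogonal to $L_S$, where $S=B\cap B'$. Then $I_Sf=-I_S(hf)$, so
$$\int ff'p=\langle I_Sf,I_Sf'\rangle+\int ff'h=O(\|h\|_\infty)\,\|f\|\,\|f'\| .$$
The Feshchenko matrix of [1] therefore tends to the identity. Since these laws are also equivalent to a product measure, they satisfy both assumptions of [1] for large $n$.

### 4.3. Other notions of main effect

Call a rule $\Phi(p,G)\in L^2[0,1]$ *faithful* if it returns $u$, up to an additive constant, whenever $G=u(x_1)+v(x_2,\dots,x_d)$ with $u,v$ smooth. The Hoeffding main effect, partial dependence [22] and accumulated local effects [23] are all faithful.

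**Corollary 1.** *If $s\le\beta$, every faithful main effect has minimax risk at least*
$$c\Big(n^{-\frac s{2s+1}}+n^{-\frac{2(s+\beta)}{2(s+\beta)+d}}\Big),$$
*and the Hoeffding main effect attains this order.*

*Proof.* For $A=\{1\}$ and $s\le\beta$, the lower bound of Theorem 1 uses only smooth models of the form $u(x_1)+v(z)$. It uses the target only through its inner products with the $f_J$, which ignore constants. ∎

## 5. Sensitivity indices with dependent inputs

### 5.1. Unknown input law

**Theorem 2 (Indices).** *Let $\emptyset\ne A\subset D$. Under Assumptions 1 and 2, the minimax risk for $S_A^U$ is of exact order*
$$n^{-\frac12}+n^{-\frac{4t}{4t+a}}+n^{-\frac{4\gamma}{4\gamma+d-1}} .$$
*The same upper bound holds for $S_A^C$ and $S_A^D$. If $4t>a$ and $4\gamma>d-1$, each of these indices $S$ has an estimator such that $\sqrt n(\hat S-S)$ is asymptotically centered normal, with a consistently estimable, possibly zero, variance.*

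In particular, the root-$n$ rate is attainable for $S_A^U$ exactly when $4t\ge a$ and $4\gamma\ge d-1$. For a black box, the condition is $d\le4\beta+1$.

*Proof.* **Upper bound.** Each index is a finite linear combination of integrals $\int FF'p$. Here $F$ is one of $G_A$, $I_A^pG$, $\Theta_AG$, and $F'$ is one of these or some $G_B$ with $B\subset D$. Use the same pilot as before. Expand $F$ and $F'$ by iterating (5) and (6), and write $p=q+h$. The remainder is $O(n^{-1})$.

Every term with at least one slot is an index chain. Indeed, the operators $I_B$ are self-adjoint, so the majorant of $F$ can be read backwards. It is followed by the possible central factor $h$, and then by the majorant of $F'$. Adjacent averages merge through $I_BI_{B'}=I_{B\cap B'}$. The $g$-slots can only be at the two ends, and when both are present, the outermost average of $F$, indexed by a subset of $A$, separates them.

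By (7), the chains of length one add up to $\int(uh+u'g)$, where $u,u'$ are known and uniformly bounded. Estimate this by the mean of
$$u(X)+Yu'(X)-\int(uq+u'\tilde r)$$
over the second half of the sample. Estimate the longer chains by Lemma 3, and truncate as before. The risk is $O(n^{-1/2}+n^{-\alpha_2})$.

**Asymptotic normality.** Regard $S$ as a function of $\xi=(p,r)$, with $G=r/p$ and weights now allowed in $[1/(2K),2K]$. The expansion above requires no smoothness. It gives, uniformly on bounded sets,
$$S(\xi')=S(\xi)+\ell_\xi(\xi'-\xi)+O(\|\xi'-\xi\|_\infty^2),$$
where $\ell_\xi$ is integration against a uniformly bounded pair $(u_\xi,u'_\xi)$.

Let $\tilde\xi=(q,\tilde r)$. For $\|\delta\|_\infty=\|\tilde\xi-\xi\|_\infty$, expand $S(\xi+\delta)-S(\xi)$ around both $\xi$ and $\tilde\xi$. This gives $(\ell_{\tilde\xi}-\ell_\xi)(\delta)=O(\|\delta\|_\infty^2)$. Hence $(u_{\tilde\xi},u'_{\tilde\xi})$ converges in probability to $(u_\xi,u'_\xi)$ in $L^1$, and by boundedness in $L^2$.

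The stated conditions mean that $\alpha_2>1/2$. Exchange the two halves of the sample and average the two estimates. With $\Psi=u_\xi(X)+Yu'_\xi(X)$, we obtain
$$\hat S-S=\frac1n\sum_{i=1}^n(\Psi_i-\mathbb E\Psi)+o_{\mathbb P}(n^{-1/2}).$$
The central limit theorem applies, and the empirical variance of the fitted values of $\Psi$ is consistent.

**Lower bound.** Fix a small, smooth, nonzero $\varphi\in V_A^1$ supported in $\mathcal B$.

For the first term, take $G=\varphi$ and $p=1+\epsilon(\varphi^2-\|\varphi\|^2)$. Then $G_A=\varphi-\Theta_A\varphi$, and $\|\Theta_A\varphi\|=O(\epsilon)$ by (1). Thus
$$S_A^U=\|\varphi\|^2+\epsilon\operatorname{Var}_\lambda(\varphi^2)+O(\epsilon^2).$$
Comparing $\epsilon=0$ with $\epsilon=cn^{-1/2}$ gives the bound $cn^{-1/2}$.

The second term is dominated by the third when $s\ge\beta$. For $s<\beta$, take $p=1$ and compare $G=0$ with $G=c_0m^{-s}f_\tau$ for uniformly random $\tau$. The index changes by an amount of order $m^{-2s}$. The chi-square divergence between the two sample laws is
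$$\mathbb E_{\tau,\tau'}\big(1+c_0^2m^{-2s}\langle f_\tau,f_{\tau'}\rangle\big)^n-1\le\exp(Cn^2m^{-4s-a})-1 .$$
Taking $m\asymp n^{2/(4s+a)}$ with a large constant gives the second term.

The third term needs a proof only if $4\gamma<d-1$. Use Families I and II with $f=\pm\varphi$. Since $X_A$ is uniform, $S_A^U=\|G_A\|^2$. By (10) and (11), the two hypotheses separate this quantity by at least $cm^{-2\gamma}$. In Family II, this uses $\varphi\chi(x_1)=0$ and the convergence of $\int\varphi^2\zeta^2$ to a positive limit. Choose $m\asymp n^{2/(4\gamma+d-1)}$ with a large constant. Then $n=o(m^{d-1})$, and (12) gives $H^2\le1$. This proves the last bound. ∎

### 5.2. Known input law

In computer experiments the input law is often specified, and the cost lies in running the model. Sobol's pick-freeze scheme [13] then extends exactly to dependent inputs.

**Proposition 1 (Weighted pick-freeze formula).** *Let the inputs take values in standard Borel spaces, with density $p\in[K^{-1},K]$ relative to a product probability $\lambda$. Let $U,U'$ be independent with law $\lambda$. For $A\ne\emptyset$ and each $S\in\{S_A^U,S_A^C,S_A^D\}$, there are functions $\omega_B$, not depending on $G$ and bounded by $C(d,K)$, such that*
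$$S=\sum_{B\subseteq A}\mathbb E\big[\omega_B(U,U')\,G(U)\,G(U_B,U'_{D\setminus B})\big]\qquad\text{for all }G\in L^2 .$$

*Proof.* The proof of Lemma 1 uses only that $\lambda$ is a product probability. Each index is a finite sum of terms $\langle G,T^*pT'G\rangle$, where $T$ is $Q_A$ or $Q_A-P_A$, and $T'$ is a sum of operators with bounded kernels. Adjoints preserve types and sizes. So $T^*pT'$ is a sum of operators of types $D\setminus B$ with $B\subseteq A$. Their kernels give the weights. ∎

For $G\in L^4$, averaging over independent pairs gives an unbiased, root-$n$, asymptotically normal estimator, with no smoothness assumption. Each replicate needs at most $2^{|A|}+1$ model runs, which is three for a main effect. The weights are given by (1) and (2), through series that converge geometrically in sup norm.

## 6. Analytical illustration with Bernoulli inputs

Let $X\in\{\pm1\}^d$, $Y\in\{\pm1\}$ and $z=(x_2,\dots,x_d)$. For a function $\zeta(z)\in\{\pm1\}$ and numbers with $|\rho|+|\theta|<1$, give $(X,Y)$ the density
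$$1+\zeta(z)(\rho x_1+\theta y)$$
relative to the uniform law. Then $p=1+\rho x_1\zeta(z)$, and
$$G=\frac{\theta\,(\zeta(z)-\rho x_1)}{1-\rho^2},\qquad G_{\{1\}}=-\frac{\rho\theta}{1-\rho^2}\,(x_1-\mathbb EX_1).$$

Draw the values of $\zeta$ as independent uniform signs. Given distinct values of $z$, the observed pairs $(X_1,Y)$ are independent and uniform, whatever $\rho$ and $\theta$ are. A repeated value of $z$ has probability at most $n^2/2^d$. Learning even the sign of the main effect therefore requires $n\gtrsim2^{d/2}$ observations.

For two observations with the same $z$, on the other hand, $\mathbb E[X_1Y']=\rho\theta$. The information is carried by pairs that agree in $d-1$ coordinates, which are the pairs used by the chains of length two in Lemma 3.

## 7. Discussion and future work

Theorems 1 and 2 give the exact statistical cost of the summands of orders $1$ to $d-1$ and of their variances, for densities bounded above and below. This class does not contain every law admitted in [1]. In particular, it excludes correlated Gaussian copulas, for which a substitute for Lemma 1 is needed. For $S_A^C$ and $S_A^D$ we have proved only upper bounds, and we have not determined the rate for the top summand $G_D$.

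The estimators use $K$, $s$ and $\beta$, and we have not studied the numerical cost of their integrals or the growth of the constants with $d$. Adaptive and computationally efficient versions would be useful. The lower bounds show that faster rates in high dimension require further assumptions, such as low interaction order in the model or a graphical structure for the inputs.

## References

1. M. Il Idrissi, N. Bousquet, F. Gamboa, B. Iooss, J.-M. Loubes. Hoeffding decomposition of black-box models with dependent inputs. arXiv preprint, 2023.
2. W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19, 1948.
3. C. J. Stone. The use of polynomial splines and their tensor products in multivariate function estimation. *Ann. Statist.* 22, 1994.
4. J. Z. Huang. Projection estimation in multiple regression with application to functional ANOVA models. *Ann. Statist.* 26, 1998.
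5. G. Hooker. Generalized functional ANOVA diagnostics for high-dimensional functions of dependent variables. *J. Comput. Graph. Statist.* 16, 2007.
6. G. Chastaing, F. Gamboa, C. Prieur. Generalized Hoeffding–Sobol decomposition for dependent variables: application to sensitivity analysis. *Electron. J. Stat.* 6, 2012.
7. G. Chastaing, F. Gamboa, C. Prieur. Generalized Sobol sensitivity indices for dependent variables: numerical methods. arXiv:1303.4372.
8. C. Bénard. Tree ensemble explainability through the Hoeffding functional decomposition and TreeHFD algorithm. arXiv:2510.24815.
9. B. Ferrere, N. Bousquet, F. Gamboa, J.-M. Loubes. Generalized functional ANOVA: a complete theoretical framework. arXiv:2605.18422 (also titled *A structural characterization of generalized functional ANOVA*).
10. B. Ferrere, F. Gamboa, J.-M. Loubes. Minimax additive regression under unknown dependent designs. arXiv:2609.39212.
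11. M. Wahl. A theory of nonparametric regression in the presence of complex nuisance components. arXiv:1403.1088.
12. J. Whitehouse, A. Sawarni, V. Syrgkanis. Statistical inference and learning for Shapley additive explanations (SHAP). arXiv:2602.10532.
13. I. M. Sobol'. Global sensitivity indices for nonlinear mathematical models and their Monte Carlo estimates. *Math. Comput. Simulation* 55, 2001.
14. T. Klein, A. Lagnoux, P. Rochet, T. M. N. Nguyen. Asymptotic efficiency for Sobol' and Cramér–von Mises indices under two designs of experiments. arXiv:2407.15468.
15. P. J. Bickel, Y. Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā A* 50, 1988.
16. L. Birgé, P. Massart. Estimation of integral functionals of a density. *Ann. Statist.* 23, 1995.
17. G. Kerkyacharian, D. Picard. Estimating nonquadratic functionals of a density using Haar wavelets. *Ann. Statist.* 24, 1996.
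18. J. Robins, L. Li, E. Tchetgen, A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2, 2008.
19. J. Robins, E. Tchetgen Tchetgen, L. Li, A. van der Vaart. Semiparametric minimax rates. *Electron. J. Stat.* 3, 2009.
20. E. H. Kennedy, S. Balakrishnan, J. M. Robins, L. Wasserman. Minimax rates for heterogeneous causal effect estimation. *Ann. Statist.* 52, 2024.
21. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
22. J. H. Friedman. Greedy function approximation: a gradient boosting machine. *Ann. Statist.* 29, 2001.
23. D. W. Apley, J. Zhu. Visualizing the effects of predictor variables in black box supervised learning models. *J. R. Stat. Soc. B* 82, 2020.
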